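\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={160mm,240mm},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\B}{\mathbf B}
\newcommand{\Bh}{\widehat{\mathbf B}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
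\DeclareMathOperator{\res}{res}

\title{\textbf{SYZ duality for Hitchin systems on DM curves:\\ a complete criterion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the Hitchin fibrations make the moduli spaces of stable $\SL_r$- and $\PGL_r$-Higgs bundles on a Deligne--Mumford curve into Strominger--Yau--Zaslow mirror partners. The genus, stabilizer groups, rank, K-class and weights are arbitrary, and the spectral curves may all be reducible and non-reduced. On a stacky curve the duality holds outside one explicit family of two-dimensional Hitchin systems, for which it fails. A non-trivial generic stabilizer contributes one further obstruction, which we compute.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Strominger--Yau--Zaslow}

According to \cite{SYZ}, mirror Calabi--Yau manifolds should be fibred over a common base by dual special Lagrangian tori. We use the formulation with B-fields, that is, flat $U(1)$-gerbes, from \cite{Hi,HT}. For a B-field $\B$ on $T$, let $\Triv(T,\B)$ be the set of equivalence classes of its flat trivializations. This set is empty or a torsor under $H^1(T,U(1))$. Two Calabi--Yau orbifolds with B-fields $\B$ and $\Bh$, fibred over the same base, are \emph{SYZ mirror partners} if their fibres $T,\widehat T$ over every regular value are special Lagrangian tori and there are smooth identifications
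\[
\widehat T\simeq\Triv(T,\B),\qquad T\simeq\Triv(\widehat T,\Bh).
\]
In this paper the fibrations are always the Hitchin morphisms, and the Calabi--Yau structures come from hyperk\"ahler rotation.

Hausel and Thaddeus \cite{HT} proved this duality for $\SL_r$ and $\PGL_r$ on a smooth projective curve. Donagi and Pantev \cite{DP} treated general groups, and Biswas and Dey \cite{BD} treated parabolic bundles with full flags. Our starting point is Huang's theorem \cite{Hu} for hyperbolic stacky curves. Its hypotheses make the general spectral curve smooth. The order of each stabilizer must divide $r-1$, $r$ or $r+1$; the stabilizers must act as they do on a line bundle twist of $\bigoplus_{i=0}^{r-1}K^{-i}$; and further inequalities are required in genus $0$ and $1$.

Arbitrary parabolic types were studied by Su, Wang and Wen \cite{SWW} and by Shen \cite{Sh}, in their proofs of topological mirror symmetry. For generic weights they obtain the duality over a dense open subset of the Hitchin base. In \cite{SWW} some spectral curve is assumed to be integral. In \cite{Sh} the marked points and the types are restricted when the genus is $0$ or $1$. Lee and Lee \cite{LL} construct a well-behaved family of Hitchin bases under a vanishing hypothesis, the OK condition. We make none of these assumptions.

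\subsection{Moduli spaces of Higgs bundles and Hitchin morphisms}\label{sub:setup}

Let $\mc X$ be a stacky curve whose coarse space $\pi:\mc X\to X$ has genus $g$. Let $p_1,\dots,p_m$ be its stacky points, of orders $r_1,\dots,r_m$. The K-class $\xi$ of a vector bundle $\mc E$ consists of the degree $\deg\xi=\deg\pi_*\mc E$ and the \emph{type} $\alpha=(r;m_{k,i})$. Here $r$ is the rank and $m_{k,0},\dots,m_{k,r_k-1}$ are the multiplicities of the characters of $\mu_{r_k}$ in the fibre at $p_k$. Put
\begin{gather*}
N=N(\alpha)=1+r^2(g-1)+\frac12\sum_k\Big(r^2-\sum_i m_{k,i}^2\Big),\qquad n=\gcd(r,m_{k,i}),\\
d(\xi)=\deg\xi+N-1-r(g-1).
\end{gather*}
The moduli space of stable Higgs bundles of class $\xi$ is empty or has dimension $2N$.

\begin{definition}
The type $\alpha$ is \textbf{exceptional} if $N=1$ and $n>1$.
\end{definition}

Fixing the determinant and requiring the Higgs field to be traceless gives the moduli space $M^s_\xi(\SL_r)$ of stable $\SL_r$-Higgs bundles. The \emph{Hitchin base} is the closure of the image of its Hitchin morphism. A point of the base is a \emph{regular value} if the fibre over it is non-empty and compact, and the morphism is submersive along that fibre. When there are no strictly semistable objects, the morphism is proper and surjective, and this is the usual notion. Let $M_{\SL_r}(\xi)$ be the preimage of the set of all regular values. Following \cite{Hu}, put
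\[
M_{\PGL_r}(\xi)=\big[M_{\SL_r}(\xi)/\Pic^0(X)[r]\big].
\]
Restrict the universal projective bundle to a non-stacky point of the curve. Its gerbes of liftings to $\SL_r$ induce B-fields $\B$ and $\Bh$ on these two spaces. We write $\Triv(M,\B)$ for the bundle over the base formed by the sets $\Triv(T,\B)$, where $T$ runs through the fibres of $M$.

\subsection{Main results}

\begin{theorem}\label{thm:A}
Let $\mc X$ be a stacky curve and let $\xi$ be a K-class of type $\alpha$. Fix any rational parabolic weight for which a stable Higgs bundle of class $\xi$ exists.
\begin{itemize}
\item[(1)] The Hitchin base is an affine space of dimension $N-g$ which depends only on $\alpha$. The regular values form a dense open subset.
\item[(2)] The pairs $(M_{\SL_r}(\xi),\B)$ and $(M_{\PGL_r}(\xi),\Bh)$ are SYZ mirror partners if and only if $\alpha$ is not exceptional. If $\alpha$ is exceptional, then $\Bh$ is non-trivial on every fibre.
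\item[(3)] Suppose that $\alpha$ is not exceptional. Let $\xi'$ be a second class of type $\alpha$, with a weight for which stable Higgs bundles exist. Over the set of common regular values there are isomorphisms of smooth fibre bundles
\[
M_{\PGL_r}(\xi')\simeq\Triv\big(M_{\SL_r}(\xi),\B^{d(\xi')}\big),\qquad
M_{\SL_r}(\xi)\simeq\Triv\big(M_{\PGL_r}(\xi'),\Bh^{d(\xi)}\big),
\]
which are biholomorphic on the fibres. In particular the fibres are torsors under dual abelian varieties.
\end{itemize}
\end{theorem}

Exceptional types do occur on hyperbolic stacky curves (Example \ref{ex:exc}). For the types considered by Huang, all hypotheses on the rank, the stabilizers and the genus can be removed.

\begin{corollary}\label{cor:reg}
Let $\mc X$ be any hyperbolic stacky curve, let $r\ge2$, and let $\xi$ be the class of a line bundle twist of $\bigoplus_{i=0}^{r-1}K_{\mc X}^{-i}$. Then the type of $\xi$ is not exceptional. For the ordinary slope, stable Higgs bundles of class $\xi$ exist, the Hitchin base is $\bigoplus_{j=2}^rH^0(\mc X,K^j_{\mc X})$, and the two moduli spaces are SYZ mirror partners.
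\end{corollary}

Now let $\mc Z$ be a Deligne--Mumford curve with arbitrary generic stabilizer $H$, and with coarse space $Z$ of genus $g_Z$. Define stability by a generating sheaf as in \cite{Hu}, and consider a K-class of rank $\tilde r$ that contains stable Higgs bundles. Define $M_{\SL_{\tilde r}}$, $M_{\PGL_{\tilde r}}$, $\B$ and $\Bh$ as above, using a point with stabilizer $H$.

The irreducible representations of $H$ that occur in this class form one monodromy orbit. Let $\delta$ be their dimension. The orbit defines a stacky curve $\mc X$, with a finite map $q:X\to Z$ of coarse spaces, and the class corresponds to a class $\xi$ on $\mc X$ (see Subsection \ref{sub:DM}). Put
\[
\Delta=\ker\big(q^*:\Pic^0(Z)\to\Pic^0(X)\big).
\]
This finite group vanishes, for example, if $g_Z=0$ or if the monodromy acts on $H$ by inner automorphisms.

\begin{theorem}\label{thm:B}
Let $M^\circ$ be a connected component of $M_{\SL_{\tilde r}}$. Then $(M^\circ,\B)$ and $(M_{\PGL_{\tilde r}},\Bh)$ are SYZ mirror partners if and only if the type of $\xi$ is not exceptional and $\Delta=0$.

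More precisely, suppose that the type is not exceptional. Then $M_{\SL_{\tilde r}}$ has $\delta^{2g_Z}|\Delta|$ components, and $M_{\PGL_{\tilde r}}$ is a $\Delta$-gerbe over a manifold isomorphic to $\Triv(M^\circ,\B^{d(\xi)})$. The bundle $\Triv(M_{\PGL_{\tilde r}},\Bh^{d(\xi)})$ is isomorphic to a union of $|\Delta|$ components of $M_{\SL_{\tilde r}}$.
\end{theorem}

\begin{remark}
Where the hypotheses of \cite{SWW,Sh} hold, in particular for $g\geq2$ and generic weights, the duality over a dense open subset of the base is due to those authors. Theorem \ref{thm:A} adds all remaining types and weights, all regular values, and the necessity of the criterion. We make no claim about singular fibres.
\end{remark}

\subsection{Method of proof}

We do not resolve the singularities of the spectral curves. Instead we deform the nilpotent residues to generic semisimple ones, a device also used in \cite{LL}. After this deformation the Hitchin base is an affine-linear space, and a dimension count shows that the general spectral curve, viewed on a blown-up surface, is smooth unless the type is exceptional. The undeformed base is the limit of these spaces in a Grassmannian. It can be smaller than the space defined by local vanishing conditions (Example \ref{ex:small}). The total space of the bases is then smooth. This gives connected fibres by Zariski's theorem, and lets us extend a twisted Poincar\'e bundle from the deformed fibres to all regular fibres.

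\section*{Notations and conventions}
\begin{itemize}
\item We work over $\C$. Deligne--Mumford curves are smooth, proper and connected. A stacky curve is one with trivial generic stabilizer. K-classes are taken modulo numerical equivalence.
\item For a smooth projective curve $C$, possibly disconnected, $J_C=\Pic^0(C)$.
\item When a fibre is called an abelian variety, no origin is chosen.
\end{itemize}

\section{Preliminaries}

\subsection{Stacky curves and parabolic bundles}

We allow $r_k=1$ and may therefore assume $m\ge1$. Put $D=\sum p_k$. By the orbifold--parabolic correspondence (see \cite{BMW,Hu}), a bundle $\mc E$ of type $\alpha$ is the same as the bundle $E=\pi_*\mc E$ together with flags
\[
E|_{p_k}=E_{k,0}\supset\dots\supset E_{k,r_k}=0,\qquad \dim E_{k,i}/E_{k,i+1}=m_{k,i}.
\]
Higgs fields on $\mc E$ correspond to maps $\phi:E\to E\otimes K_X(D)$ with $(\res_{p_k}\phi)E_{k,i}\subset E_{k,i+1}$. The line bundle $\det\mc E\otimes\pi^*(\det E)^{-1}$ depends only on $\alpha$.

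A weight is a collection of rational numbers $0\le\theta_{k,0}<\dots<\theta_{k,r_k-1}<1$. It defines the slope $(\deg E+\sum\theta_{k,i}m_{k,i})/r$, and stability is tested on $\phi$-invariant subbundles with their induced flags. The ordinary slope on $\mc X$ corresponds to $\theta_{k,i}=i/r_k$. Stability with respect to any generating sheaf is also of this form \cite[Appendix A]{Hu}.

\subsection{Trivializations of B-fields}

Let $T$ be an abelian variety, or a gerbe with finite stabilizers over one. Let $\mc G\to T$ be a $\mu_\rho$-gerbe and $\B$ the induced B-field. A line bundle on $\mc G$ has \emph{weight} $e$ if $\zeta\in\mu_\rho$ acts on it by $\zeta^e$. Let $\Pic^\tau_e(\mc G)$ be the set of isomorphism classes of line bundles of weight $e$ whose real first Chern class vanishes.

\begin{lemma}\label{lem:triv}
There is a natural identification $\Triv(T,\B^e)=\Pic^\tau_e(\mc G)$, compatible with smooth families.
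\end{lemma}

\begin{proof}
A flat trivialization of $\B^e$ is a flat unitary line bundle of weight $e$ on $\mc G$. Conversely, a positive power of an element of $\Pic^\tau_e(\mc G)$ descends to the coarse space. By Hodge theory it has a flat Hermitian metric there, unique up to a constant and depending smoothly on parameters. A root of this metric gives the required flat unitary structure.
\end{proof}

Thus $\Triv(T,\B^e)$ is a set of unitary characters of $\pi_1(\mc G)$. In a smooth proper family these sets form a fibre bundle, by Ehresmann's theorem.

\section{Moduli spaces of Higgs bundles}

From now on we fix a class $\xi$ of type $\alpha$ and a weight for which stable Higgs bundles exist. Write $\alpha=n\alpha_0$ and $\epsilon=N(\alpha_0)-1$, so that
\begin{equation}\label{eq:quad}
N(s\alpha_0)=1+s^2\epsilon.
\end{equation}

\subsection{Deformation of the residues}

Choose a very general point $(\nu_{k,i})$ of the complex hyperplane $\sum m_{k,i}\nu_{k,i}=0$. Then
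\begin{equation}\label{eq:generic}
\text{every integer relation $\textstyle\sum b_{k,i}\nu_{k,i}=0$ is an integer multiple of $(m_{k,i}/n)$.}
\end{equation}
In particular the $\nu_{k,i}$ are distinct. Fix $\sigma\in H^0(K_X(D))$ with $\res_{p_k}\sigma=\sum_im_{k,i}\nu_{k,i}$ for all $k$.

Put $\HH=\bigoplus_{j=1}^rH^0(K_X(D)^j)$. We identify $a\in\HH$ with the polynomial $\lambda^r+\sum a_j\lambda^{r-j}$, and write $s\cdot a=(s^ja_j)_j$. Yokogawa \cite{Yo} constructed the moduli space of semistable parabolic Higgs bundles whose residues preserve the flags, and proved that the characteristic polynomial is a projective morphism from it to $\HH$. In the product of this space with $\A^1$, let $\mc M$ be the subscheme of triples $(E,\phi,t)$ such that $(E,\phi)$ is stable and
\begin{equation}\label{eq:res}
(\res_{p_k}\phi-t\nu_{k,i})E_{k,i}\subset E_{k,i+1}\quad\text{for all }k,i.
\end{equation}
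Let $\overline{\mc M}$ be its closure. Then $\mc M$ is open in $\overline{\mc M}$, and we have a projective morphism
\[
h:\overline{\mc M}\longrightarrow\HH\times\A^1.
\]
Denote the fibre of $\mc M$ over $t$ by $M_t$. Thus $M_0\ne\emptyset$ is the moduli space of stable Higgs bundles of class $\xi$ on $\mc X$. Scaling $(\phi,t)$ identifies $\mc M|_{t\ne0}$ with $M_1\times\Gm$.

\begin{proposition}\label{prop:smooth}
The morphism $\mc M\to\A^1$ is smooth of pure relative dimension $2N$. In particular $M_1\neq\emptyset$, and $\mc M|_{t\ne0}$ is dense in $\mc M$.
\end{proposition}

\begin{proof}
This is standard; compare \cite{LL}. Let $\mathit{Par}$ and $\mathit{SPar}$ be the sheaves of endomorphisms of $E$ that preserve, respectively strictly lower, the flags. Deformations relative to $\A^1$ are governed by the complex $[\,\mathit{Par}\to\mathit{SPar}\otimes K_X(D)]$ with differential $\operatorname{ad}\phi$, which is its own Serre dual. Stability gives $\mathbf H^0=\C$. Dually, the trace is an isomorphism $\mathbf H^2\to H^1(K_X)$. The trace of an obstruction class is the obstruction to extending $(\det E,\tr\phi)$. This vanishes, since $(\det E,\tr\phi-t\sigma)$ lies in the smooth scheme $\Pic(X)\times H^0(K_X)$. Finally $\dim\mathbf H^1=2-2\chi(\mathit{Par})=2N$.
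\end{proof}

\begin{lemma}\label{lem:dim}
All fibres of $h:\mc M\to\HH\times\A^1$ have dimension at most $N$.
\end{lemma}

\begin{proof}
We follow the usual proof that the nilpotent cone is isotropic \cite{Gi}. The stack of parabolic bundles of class $\xi$ is smooth of dimension $N-1$. Let $V$ be a connected variety with a smooth morphism to this stack. Let $V^+$ be the scheme of triples $(v,\phi,t)$ satisfying \eqref{eq:res}, with no stability condition. By Serre duality its part $t=0$ embeds in $T^*V$.

Take a reduced irreducible component of the fibre of $V^+$ over $(0,0)\in\HH\times\A^1$. On a smooth dense open subset, the subbundles $\ker\phi^j$ form a family of flags. The Kodaira--Spencer class of a tangent vector to this subset is represented by endomorphisms that preserve all $\ker\phi^j$. Since $\phi$ strictly lowers this flag, its trace pairing with the class is zero. So the Liouville form vanishes on the subset, and the component has dimension at most $\dim V$.

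The set of points of $V^+$ at which the fibre dimension exceeds $\dim V$ is closed and invariant under scaling. If it were non-empty, it would contain a point $(v,0,0)$. Hence it is empty. The stable locus of $V^+$ is smooth over $\mc M$ of relative dimension $\dim V-N$, and such loci cover $\mc M$.
\end{proof}

\subsection{Moduli spaces of $\SL$- and $\PGL$-Higgs bundles}\label{sub:SL}

To treat both main theorems at once, fix a finite map $q:X\to Z$ to a smooth projective curve. Theorem \ref{thm:A} needs only $q=\mathrm{id}$. Put
\[
\rho=r\deg q,\qquad\Gamma=J_Z[\rho],\qquad\Delta=\ker(q^*:J_Z\to J_X)\subset\Gamma.
\]
Fix a line bundle $L$ on $Z$ of degree $\deg q_*E$, and define $\mc M_{\SL}\subset\mc M$ by
\[
\det q_*E\simeq L,\qquad\Tr_q(\tr\phi-t\sigma)=0\in H^0(K_Z).
\]
The group $J_Z\times H^0(K_Z)$ acts on $\mc M$ by $(\gamma,\beta)(E,\phi)=(E\otimes q^*\gamma,\phi+q^*\beta)$. This multiplies $\det q_*E$ by $\gamma^\rho$ and adds $\rho\beta$ to the trace. Hence
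\begin{equation}\label{eq:split}
\mc M_{\SL}\times J_Z\times H^0(K_Z)\longrightarrow\mc M\quad\text{is a $\Gamma$-torsor.}
\end{equation}
Put $\mc M_{\PGL}=[\mc M_{\SL}/\Gamma]$.

Fix $c\in Z\setminus q(D)$ and a basis of $L_c$. Let $\mc G\to\mc M_{\SL}$ be the $\mu_\rho$-gerbe of Higgs bundles equipped with an isomorphism $\det q_*E\simeq L$. The fibre $(q_*E)_c$ is an $\SL_\rho$-bundle on $\mc G$, so $\mc G$ is the lifting gerbe of $\PP((q_*E)_c)$. We represent points of $J_Z$ by line bundles trivialized at $c$. Such bundles have no automorphisms, so $\Gamma$ acts on $\mc G$, and $[\mc G/\Gamma]$ is the lifting gerbe on $\mc M_{\PGL}$. Let $\B$ and $\Bh$ be the induced B-fields. For $q=\mathrm{id}$ and $t=0$ these are the objects of Subsection \ref{sub:setup}.

\section{Spectral curves and Hitchin morphisms}

\subsection{Spectral curves}

Let $\Sigma$ be the total space of $K_X(D)$. Near $p_k$ we write its points as $y\,dz/z$, where $z$ is a local coordinate. Its canonical meromorphic two-form is then $\omega=dy\wedge dz/z$. For $a\in\HH$, let $X_a\subset\Sigma$ be the spectral curve and $\widetilde X_a$ the normalization of its reduction. Let $\tilde g(a)$ be the sum of the genera of the components of $\widetilde X_a$.

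The first lemma is a version of the classical bound for families of curves on a symplectic surface.

\begin{lemma}\label{lem:genus}
Let $V\subset\HH$ be an irreducible subvariety on which $a|_D$ is constant. Then $\dim V\le\tilde g(a)$ for general $a\in V$.
\end{lemma}

\begin{proof}
Shrink $V$ so that it is smooth, the curves $\widetilde X_a$ form a smooth family $\mc C\to V$, and the reduced preimage of $D$ in $\mc C$ is \'etale over $V$. Let $u:\mc C\to\Sigma$ be the natural map, and let $w$ be a local equation of that preimage. Then $z$ is a unit times a power of $w$. Moreover $y$ is constant along $w=0$, since there it is a root of a fixed polynomial. It follows that $u^*\omega$ is holomorphic.

Contract $u^*\omega$ with local lifts of $v\in T_aV$ and restrict to $\widetilde X_a$. The result does not depend on the lifts, so we obtain a linear map $T_aV\to H^0(\widetilde X_a,\Omega^1)$. Away from the branch points, the image of $v$ is the derivative along $v$ of the roots of $a$. If these derivatives vanish, then so do the derivatives of the coefficients of $a$, and $v=0$.
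\end{proof}

\begin{lemma}\label{lem:orbit}
The group $\Pic^0(X_a)$ acts on the fibre of $\mc M$ over $(a,t)$, and every orbit has dimension at least $\tilde g(a)$. An orbit of dimension $\tilde g(a)$ is a quotient of $J_{\widetilde X_a}$ by a finite subgroup. This subgroup is trivial if all multiple components of $X_a$ are rational.
\end{lemma}

\begin{proof}
By Cayley--Hamilton, $E$ is an $\mc O_{X_a}$-module, and the flags correspond to submodules. Tensoring with a line bundle $\Lambda$ on $X_a$ preserves \eqref{eq:res}, because $\Lambda$ is trivial locally over $X$. It also gives a bijection on invariant subbundles. As $\Pic^0(X_a)$ is connected, its elements preserve their parabolic degrees, and hence stability.

The map $\Pic^0(X_a)\to J_{\widetilde X_a}$ is surjective, with connected kernel $G$ \cite[\S9.2]{BLR}. Suppose $\Lambda\otimes E\simeq E$. Pull back to a component of $\widetilde X_a$, divide by torsion and take determinants. This shows that the order of $\Lambda$ on that component is at most its multiplicity in $X_a$. So the stabilizer of $E$ has finite image in $J_{\widetilde X_a}$, and the image is trivial under the last hypothesis. The stabilizer therefore has dimension at most $\dim G$, and in case of equality it contains $G$.
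\end{proof}

\subsection{Classification of spectral curves for generic residues}

We use the surface of \cite{KS,DDP}. Compactify $\Sigma$ to a $\PP^1$-bundle, and let $\overline S$ be its blow-up at the points $y=\nu_{k,i}$ of the fibres over the $p_k$. Let $S\subset\overline S$ be the complement of the section at infinity and of the strict transforms of these fibres. Over $p_k$ it has charts with coordinates $z$ and $w=(y-\nu_{k,i})/z$, in which $\omega=dw\wedge dz$. So $K_S$ is trivial.

Let $A_\alpha\subset\HH$ be the affine-linear subspace of those $a$ for which $X_a$ has multiplicity at least $m_{k,i}$ at each point $\nu_{k,i}$. Since $\sum_im_{k,i}=r$, these multiplicities are exact, $a|_D$ is constant on $A_\alpha$, and the strict transform $C_a$ of $X_a$ lies in $S$. Define $A_{s\alpha_0}$ in the same way for all $s\ge1$.

Conversely, a complete integral curve in $S$ is finite over $X$, and is the strict transform of a spectral curve $X_b$. The residue theorem for $b_1$ shows that the multiplicities of $X_b$ at the points $\nu_{k,i}$ form an integer relation among the $\nu_{k,i}$. By \eqref{eq:generic}, $b\in A_{s\alpha_0}$ for some $s\ge1$. For $b\in A_{s\alpha_0}$ and $b'\in A_{s'\alpha_0}$, intersection theory on $\overline S$ and adjunction give
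\begin{equation}\label{eq:int}
C_b\cdot C_{b'}=2ss'\epsilon,\qquad p_a(C_b)=1+s^2\epsilon.
\end{equation}

For $t=1$, condition \eqref{eq:res} says that the residues are semisimple with the prescribed eigenvalues, and the flags are determined by their eigenspaces. Near $p_k$, write $\phi=\Phi\,dz/z$ and split $E=\bigoplus E_i$ according to the eigenvalues of $\Phi(0)$. The condition then says that $(\Phi-\nu_{k,i})/z$ is holomorphic on $E_i$. So these Higgs bundles are exactly the direct images of pure one-dimensional sheaves on $S$ with complete support, and they have the same endomorphisms. The characteristic polynomial $a$ lies in $A_\alpha$, and the support cycle of the sheaf is $C_a$.

\begin{proposition}\label{prop:class}
\begin{itemize}
\item[(1)] If $\alpha$ is not exceptional, then $\dim A_\alpha=N$. For general $a\in A_\alpha$, the curve $C_a$ is smooth and connected of genus $N$, and the fibre of $M_1$ over $a$ is $\Pic^{d(\xi)}(C_a)$.
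\item[(2)] If $\alpha$ is exceptional, then $A_{\alpha_0}$ is a line, and every characteristic polynomial on $M_1$ is of the form $b^n$ with $b\in A_{\alpha_0}$. For general $b$, the curve $C_b$ is smooth of genus one, and the fibre of $M_1$ over $b^n$ is the moduli space of stable bundles on $C_b$ of rank $n$ and of a fixed degree prime to $n$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Proposition \ref{prop:smooth} and Lemma \ref{lem:dim} give $\dim A_\alpha\ge N$. Let $a$ be general, and let the reduced components of $C_a$ have types $s_1\alpha_0,\dots,s_l\alpha_0$. Then $\sum s_j\le n$. Lemma \ref{lem:genus} and \eqref{eq:int} give
\begin{equation}\label{eq:count}
1+n^2\epsilon=N\le\dim A_\alpha\le\tilde g(a)\le l+\epsilon\sum s_j^2.
\end{equation}
If $n=1$, then $l=s_1=1$. If $n>1$, then $N\ge0$ and $N\ne1$ force $\epsilon\ge1$. Since $n^2\ge\sum s_j^2+l(l-1)$, we obtain $1+l(l-1)\le l$. So $l=1$, and \eqref{eq:count} gives $s_1=n$. In both cases $C_a$ is integral and equality holds throughout \eqref{eq:count}. Its geometric and arithmetic genera agree, so it is smooth.

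The pure sheaves with support cycle $C_a$ are now the line bundles on $C_a$. Their direct images have no non-zero proper invariant subbundle, so they are stable. Comparing Euler characteristics shows that the degree is $d(\xi)$.

(2) Here $\epsilon=0$. By \eqref{eq:int}, distinct complete integral curves in $S$ are disjoint. A stable Higgs bundle is simple, so its sheaf $\mc F$ is supported set-theoretically on one integral curve $C=C_b$, with $b\in A_{s\alpha_0}$. We first show that $s=1$.

Write $\alpha_0=(r';m'_{k,i})$. Let $V_s$ be the vector space of polynomials $\sum_{j=0}^{sr'}a_j\lambda^{sr'-j}$, with $a_j\in H^0(K_X(D)^j)$, which vanish to order at least $sm'_{k,i}$ at each $\nu_{k,i}$. It embeds in $H^0(\overline S,\mc O(C))$. As $\mc O_C(C)=\omega_C$ and $p_a(C)=1$, we have $\dim V_s\le2$.

On the other hand, $\dim V_1\ge2$. Indeed, $N=1$ forces $g\le1$. If $g=1$, then all flags are trivial and $r'=1$, so $V_1$ contains $\lambda-\sigma/n$ and $H^0(K_X)$. If $g=0$, the vanishing conditions include the $m$ equations $\res_{p_k}a_1+a_0\sum_im'_{k,i}\nu_{k,i}=0$, whose left-hand sides sum to zero identically. Hence
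\[
\dim V_1\ge\sum_{j=0}^{r'}\big(j(m-2)+1\big)-\sum_{k,i}\binom{m'_{k,i}+1}{2}+1=N(\alpha_0)+1=2.
\]
The monomials of degree $s$ in two independent elements of $V_1$ are independent elements of $V_s$. So $s+1\le2$. Thus $s=1$ and $A_{\alpha_0}$ is a line.

Take $b'\neq b$ on this line. The quotient of the polynomials $b$ and $b'$ is a function which is regular near $C_b$ and generates its ideal. It acts nilpotently on the simple sheaf $\mc F$, hence by zero. So $\mc F$ is a sheaf of rank $n$ on $C_b$.

For general $b$, Lemma \ref{lem:genus} shows that $C_b$ is smooth of genus one, and Lemma \ref{lem:dim} shows that the fibre is non-empty. By Atiyah's classification \cite{At}, a simple bundle on $C_b$ is stable with coprime rank and degree, and such bundles of given rank and degree form one $J_{C_b}$-orbit. By Lemma \ref{lem:orbit} the fibre contains the whole orbit.
\end{proof}

\begin{lemma}\label{lem:inj}
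In case (1) of Proposition \ref{prop:class}, the pullback $J_X\to J_{C_a}$ is injective.
\end{lemma}

\begin{proof}
We may assume $g\ge1$ and $r\ge2$. Then $N\ge1$, and equality would force all flags to be trivial, so that $n=r$. Hence $N\ge2$. The kernel is finite. An element of prime order $p$ in it defines a connected \'etale cover $X'\to X$ of degree $p$ which splits over $C_a$. The connected projective surface $\overline S\times_XX'$ then contains $p$ disjoint curves of self-intersection $2N-2>0$. This contradicts the Hodge index theorem.
\end{proof}

\subsection{The Hitchin morphism}

Suppose first that $\alpha$ is not exceptional. Let $\mc H\subset\HH\times\A^1$ be the closure of
\[
\{(t\cdot a,t):a\in A_\alpha,\ t\ne0\}.
\]
The projective closures of the spaces $t\cdot A_\alpha$ define a morphism from $\Gm$ to a Grassmannian, which extends over $t=0$. So $\mc H$ is an open subset of a $\PP^N$-bundle over $\A^1$, and its fibre $\mc H_0$ is empty or an affine-linear space of dimension $N$.

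If $\alpha$ is exceptional, we perform this construction with $A_{\alpha_0}$ and let $\mc H$ be the image under $b\mapsto b^n$. This map is a closed immersion, since the coefficients of $b$ are polynomials in those of $b^n$.

In both cases $\mc H$ is irreducible and smooth over $\A^1$ of relative dimension $N$. It depends neither on $\deg\xi$ nor on the weight. By Propositions \ref{prop:smooth} and \ref{prop:class}, $h(\overline{\mc M})\subset\mc H$. In particular $\mc H_0$ is non-empty, so $\mc H_0\simeq\A^N$. Define the regular values of $\mc M\to\mc H$ as in Subsection \ref{sub:setup}.

\begin{theorem}\label{thm:hitchin}
\begin{itemize}
\item[(1)] The closure of $h(M_0)$ is $\mc H_0$.
\item[(2)] The set $\mc H^{\rm reg}$ of regular values is open and meets $\mc H_0$. Over it, $\mc M\to\mc H$ is smooth and projective, and its fibres are abelian varieties.
\item[(3)] If $\alpha$ is not exceptional, the fibre of $M_0$ over a general $a\in\mc H_0$ is a torsor under $J_{\widetilde X_a}$.
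\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dim}, every component of $M_t$ dominates $\mc H_t$. This proves (1). The general fibre of $M_1\to\mc H_1$ is irreducible by Proposition \ref{prop:class}. Hence $M_1$, $\mc M$ and $\overline{\mc M}$ are irreducible, and so is the general fibre of $\overline{\mc M}\to\mc H$. This morphism is proper and $\mc H$ is normal. By Zariski's connectedness theorem, all its fibres are connected.

A non-empty compact fibre of $\mc M$ is open and closed in the corresponding fibre of $\overline{\mc M}$, so the two coincide. Such fibres therefore lie exactly over the open set $\mc H\setminus h(\overline{\mc M}\setminus\mc M)$, and $\mc M$ is projective over this set. Removing the critical values leaves $\mc H^{\rm reg}$, which is thus open.

Let $a\in\mc H_0$ be general, and let $F\ne\emptyset$ be the fibre of $M_0$ over $a$. On $\mc H_0$ we have $a|_D=0$. For every $\Pic^0(X_a)$-orbit $O\subset F$, Lemmas \ref{lem:genus}, \ref{lem:orbit} and \ref{lem:dim} give
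\[
N=\dim\mc H_0\le\tilde g(a)\le\dim O\le\dim F\le N.
\]
By Lemma \ref{lem:orbit}, every orbit is then compact, and it is an irreducible component of $F$. So $F$ is compact. It is therefore connected, and hence a single orbit. Since $\mc M$ and $\mc H$ are smooth over $\A^1$, the map $\mc M\to\mc H$ is submersive at a point of $M_0$ if and only if $M_0\to\mc H_0$ is. Generic smoothness now shows that $\mc H^{\rm reg}$ meets $\mc H_0$.

In a smooth projective family over a connected base, all fibres are abelian varieties if one of them is. This is \cite[Theorem 6.14]{GIT}, applied after base change to the total space. We obtain (2).

For (3), Bertini's theorem shows that a multiple component of the general $X_a$ is a fixed component of the linear system spanned by $\mc H_0$. By (1), $\mc H_0$ is invariant under scaling, so this component is the zero section. It is also invariant under translation by $H^0(K_X)$, so this can happen only if $g=0$. The last assertion of Lemma \ref{lem:orbit} applies.
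\end{proof}

Let $\mc H^o\subset\mc H$ be defined by $\Tr_q(a_1+t\sigma)=0$. Translation gives $\mc H=\mc H^o\times H^0(K_Z)$, compatibly with \eqref{eq:split}. So $\mc H^o$ is smooth and irreducible. Each $\mc H^o_t$ is an affine space of dimension $N-g_Z$, because the equation is affine-linear in $a$, or in $b$ in the exceptional case. The set of regular values of $\mc M_{\SL}\to\mc H^o$ is
\[
\mc R=\mc H^o\cap\mc H^{\rm reg}.
\]
It is smooth and connected. Its fibre $\mc R_0$ over $t=0$ is the set of regular values of the undeformed Hitchin morphism, and is dense in $\mc H^o_0$. For $q=\mathrm{id}$ this proves Theorem \ref{thm:A}(1).

\section{Norm maps and the Poincar\'e bundle}

We recast the argument of \cite[\S3]{HT} in terms of a single line bundle, allowing the kernel of the norm map to be disconnected. We use the Deligne pairing $\langle W,W'\rangle$ of line bundles on a family of smooth projective curves \cite[\S1.3]{De}. It is a line bundle on the base with the following properties.
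\begin{itemize}
\item It is symmetric and bimultiplicative, and $\langle W,\mc O(x)\rangle=W_x$ for a section $x$.
\item A scalar $u$ acting on $W$ acts on it by $u^{\deg W'}$.
\item For a finite map $f$ of curves, $\langle W,f^*\gamma\rangle=\langle\Nm_fW,\gamma\rangle$.
\item The map $\Lambda\mapsto\langle\Lambda,-\rangle$ is the autoduality isomorphism $J_C\to\Pic^0(\Pic^eC)$.
\end{itemize}

Let $U$ be a smooth rational variety, $C\to U$ a smooth projective family of connected curves, and $f:C\to Z\times U$ a finite $U$-morphism of degree $\rho$. For a line bundle $L$ on $Z$, let $\mc P\to U$ be the stack of line bundles $W$ on the fibres together with an isomorphism $\det f_*W\simeq L$. It is a $\mu_\rho$-gerbe over its coarse space $P$. Define $\mc P'$ and $P'$ in the same way from a line bundle $L'$. Let $d$ and $e$ be the degrees of the line bundles in $\mc P$ and $\mc P'$. The group $\Gamma=J_Z[\rho]$ acts as in Subsection \ref{sub:SL}.

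\begin{proposition}\label{prop:poincare}
There is a line bundle $\mc Q$ of weights $(e,d)$ on $\mc P\times_U[\mc P'/\Gamma]$ with the following property. For each $u\in U$ and each component $\mc P_u^\circ$ of $\mc P_u$, restricting $\mc Q$ to slices defines isomorphisms
\[
\Phi:P'_u/\Gamma\longrightarrow\Pic^\tau_e(\mc P^\circ_u),\qquad
\Psi:P_u\longrightarrow\Pic^\tau_d([\mc P'_u/\Gamma]).
\]
\end{proposition}

\begin{proof}
Put $\mc Q=\langle W,W'\rangle$ on $\mc P\times_U\mc P'$. It has weights $(e,d)$. We have $\Nm W=L\otimes(\det f_*\mc O_C)^{-1}$. A morphism from $U$ to $\Pic(Z)$ is constant, so $\Nm W$ is a fixed line bundle $L_1$ on $Z$, up to a pullback from the base. Such a pullback pairs trivially with bundles of degree zero. For $\gamma\in J_Z$ we therefore have isomorphisms
\[
\langle W,W'\otimes f^*\gamma\rangle\simeq\langle W,W'\rangle\otimes\langle L_1,\gamma\rangle,
\]
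compatible with products in $J_Z$. The non-zero vectors of the lines $\langle L_1,\gamma\rangle$ form a commutative extension of $J_Z$ by $\C^*$. It splits over $\Gamma$, since $\C^*$ is divisible. A splitting makes $\mc Q$ equivariant, so $\mc Q$ descends to $\mc P\times_U[\mc P'/\Gamma]$.

Fix $u$ and omit it from the notation. The real Chern class of the line bundle $W_x$ on $\mc P$ does not depend on $x\in C$. The product of the $W_x$ over an unramified fibre of $f$ is a fibre of $\det f_*W$, and so is trivial. Hence this class vanishes, and so does that of $\langle-,W'\rangle$ for every $W'$. The same holds on $\mc P'$. Thus $\Phi$ and $\Psi$ are defined.

Let $G=\ker(\Nm:J_C\to J_Z)$, with neutral component $G^\circ$. Then $P$ and $P'$ are $G$-torsors. The map $P'\to\Pic^\tau_e(\mc P^\circ)$ is equivariant for the composite
\[
G\subset J_C\simeq\Pic^0(J_C)\longrightarrow\Pic^0(G^\circ).
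\]
The last arrow is surjective, with connected kernel of dimension $g_Z$. That kernel contains $f^*J_Z$, so equals it. Since $J_C=G+f^*J_Z$ and $G\cap f^*J_Z=f^*\Gamma$, the map $\Phi$ is an isomorphism.

For $\Psi$, note that $[P'/\Gamma]=[\Pic^e(C)/J_Z]$. This stack is connected, with fundamental group $H_1(J_C)/f^*H_1(J_Z)$. So its flat unitary line bundles correspond, by pullback, to those on $\Pic^e(C)$ that are trivial on $J_Z$. These are the $\langle\Lambda,-\rangle$ with $\Lambda\in G$. We obtain an isomorphism $\psi:G\to\Pic^\tau_0([\mc P'/\Gamma])$. The equivariant structure of $\psi(\Lambda)$ is the one given by $\langle\Nm\Lambda,\gamma\rangle=\langle\mc O,\gamma\rangle=\C$, as $J_Z$-equivariant structures on a line bundle on $\Pic^e(C)$ are unique. Hence $\Psi(W\otimes\Lambda)=\Psi(W)\otimes\psi(\Lambda)$, and $\Psi$ is an isomorphism of torsors.
\end{proof}

\begin{remark}\label{rem:one}
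We may choose $L'$ so that $e=1$, or $L$ so that $d=1$. Hence $\Pic^\tau_1(\mc P_u^\circ)$ and $\Pic^\tau_1([\mc P'_u/\Gamma])$ are non-empty for all $L$ and $L'$.
\end{remark}

\section{SYZ duality}

\subsection{Duality over all regular values}

Let $\xi'$ be a second class of type $\alpha$, with a weight for which stable Higgs bundles exist, and fix a determinant $L'$. Primes denote the corresponding objects. We use the same $\nu_{k,i}$ and $\sigma$, so the base $\mc H^o$ is the same. Put $d=d(\xi)$ and $e=d(\xi')$.

\begin{proposition}\label{prop:dual}
Suppose that $\alpha$ is not exceptional.
\begin{itemize}
\item[(1)] The space $\mc M_{\SL}|_{\mc R}$ has $|\Delta|$ components, and the fibres of each are abelian varieties. The group $\Gamma$ permutes the components transitively, $\Delta$ acts trivially, and $\Gamma/\Delta$ acts freely.
\item[(2)] The B-fields $\B$ and $\Bh$ are trivial on all fibres over $\mc R$.
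\item[(3)] Let $\mc M^\circ$ be a component of $\mc M_{\SL}|_{\mc R}$. Over $\mc R\cap\mc R'$ there are isomorphisms of smooth fibre bundles, biholomorphic on the fibres,
\[
\Phi:\mc M'_{\SL}/\Gamma\longrightarrow\Triv(\mc M^\circ,\B^e),\qquad
\Psi:\mc M_{\SL}\longrightarrow\Triv(\mc M'_{\PGL},\Bh^d).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $U\subset\mc R\cap\mc R'$ be the open set on which $t\ne0$ and the curve $C=C_{t^{-1}\cdot a}$ is smooth and connected. It is dense by Proposition \ref{prop:class}. It is rational, being open in $\mc H^o_1\times\Gm$. Let $f$ be the composite $C\to X\to Z$. Direct image identifies $\mc P$ with $\mc G|_U$ and $\mc P'$ with $\mc G'|_U$. Indeed, it is a morphism of $\mu_\rho$-gerbes over a bijective morphism of smooth varieties.

(1) For a surjection of abelian varieties, the component group of the kernel is dual to the kernel of the dual map. So $\ker\Nm_q$ has $|\Delta|$ components, and $\ker\Nm_{C/X}$ is connected by Lemma \ref{lem:inj}. The map $E\mapsto\det E$ sends $\mc M_{\SL}$ to a torsor under $\ker\Nm_q$, and thus divides it into $|\Delta|$ open and closed pieces. Over $U$ each piece has abelian varieties as fibres. The same then holds over $\mc R$, as in Theorem \ref{thm:hitchin}. The action on the pieces is transitive because $[P_u/\Gamma]=[\Pic^d(C)/J_Z]$ is connected.

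Clearly $\Delta$ acts trivially. The fixed locus of $\gamma\in\Gamma\setminus\Delta$ is smooth and proper over the connected base $\mc R$. It is empty over $U$ by Lemma \ref{lem:inj}, so it is empty.

(2) This holds over $U$ by Remark \ref{rem:one} and Lemma \ref{lem:triv}. Triviality on a fibre is a topological condition, so it holds over $\mc R$.

(3) The Deligne--Mumford stack $\mc G\times_{\mc R\cap\mc R'}[\mc G'/\Gamma]$ is smooth. The line bundle $\mc Q$ of Proposition \ref{prop:poincare} is defined on a dense open substack. It extends to a line bundle on the whole stack: take the double dual of a coherent extension. The weights are locally constant. By Ehresmann's theorem, the real Chern classes of the restrictions to slices still vanish. By Lemma \ref{lem:triv}, the extension defines smooth maps $\Phi$ and $\Psi$ over all of $\mc R\cap\mc R'$, holomorphic on the fibres.

Their sources and targets are fibre bundles whose fibres are finite unions of complex tori. The induced maps on $\pi_0$ and on $H_1(-,\mathbb Z)$ of the fibres are maps of local systems on a connected base. They are bijective over $U$, hence everywhere. A holomorphic map of complex tori that is bijective on $H_1$ is an isomorphism. So $\Phi$ and $\Psi$ are isomorphisms on every fibre, and hence diffeomorphisms.
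\end{proof}

\begin{proposition}\label{prop:fail}
If $\alpha$ is exceptional, then $\Bh$ is non-trivial on every fibre of $\mc M_{\PGL}$ over $\mc R$.
\end{proposition}

\begin{proof}
Since $\mc R$ is connected, it suffices to treat one point. Take a general $b$ as in Proposition \ref{prop:class}(2), and translate it by an element of $H^0(K_Z)$ so that $(b^n,1)\in\mc R$. Let $F$ be the fibre of $\mc M$ over this point. By \eqref{eq:split}, the fibre of $\mc M_{\PGL}$ is $[F/J_Z]$. The pullback of $\Bh$ to $F$ is induced by the lifting gerbe of $\PP((q_*E)_c)$.

The curve $F$ has genus one and is a fine moduli space of stable bundles of rank $n$ on $C_b$. A universal bundle $\mc V$ on $F\times C_b$ is the kernel of a derived equivalence \cite[\S3]{Br}. An equivalence preserves primitive numerical classes, and this one sends $\mc O_x$ to $\mc V_x=\mc V|_{F\times\{x\}}$. So the degree $d'$ of $\mc V_x$ is prime to $n$.

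The bundle $(q_*E)_c$ on $F$ has a filtration with $\rho/n$ quotients of the form $\mc V_x$. It has rank $\rho$ and degree $\rho d'/n$. The class of its lifting gerbe in $H^2(F,U(1))=U(1)$ is therefore $\exp(\pm2\pi i\,d'/n)\ne1$.
\end{proof}

\subsection{The proof of SYZ duality for stacky curves}

Let $M_{\SL}$ and $M_{\PGL}$ be the restrictions of $\mc M_{\SL}$ and $\mc M_{\PGL}$ to $\mc R_0$.

\begin{lemma}\label{lem:slag}
The spaces $M_{\SL}$ and $M_{\PGL}$ are hyperk\"ahler. Their Hitchin fibres are special Lagrangian after hyperk\"ahler rotation.
\end{lemma}

\begin{proof}
Tensoring with a parabolic line bundle, we may assume that the parabolic degree is zero. By \cite{Ko,BB}, $M_0$ is hyperk\"ahler, with holomorphic symplectic form $\Omega$ given by Serre duality. The map $(\det,\tr)$ to the flat space $\Pic^{\deg\xi}(X)\times H^0(K_X)$ is a triholomorphic submersion. The space $M_{\SL}$ is open in the preimage of a flat hyperk\"ahler submanifold. The group $\Gamma$ acts by tensoring with flat unitary line bundles, so it preserves the structure.

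The form $\Omega$ has weight one for the scaling action, so it is the differential of a holomorphic one-form. Holomorphic one-forms on a compact K\"ahler manifold are closed. Hence $\Omega$ vanishes on the fibres. These have dimension $N-g_Z=\frac12\dim M_{\SL}$, so they are holomorphic Lagrangian. Such submanifolds become special Lagrangian after rotation \cite{Hi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $q=\mathrm{id}$, so that $\Delta=0$. Part (1) was proved after Theorem \ref{thm:hitchin}. Part (3) is the restriction of Proposition \ref{prop:dual}(3) to $t=0$.

Suppose that $\alpha$ is not exceptional, and take $\xi'=\xi$ with the same weight and determinant. By Proposition \ref{prop:dual}(1) and Lemma \ref{lem:slag}, the fibres $T$ and $\widehat T$ over any regular value are special Lagrangian tori. By Proposition \ref{prop:dual}(2), $\Triv(T,\B)$ is non-empty. It is then a torsor under the same torus as $\Triv(T,\B^d)\simeq\widehat T$, so it is isomorphic to $\widehat T$. In the same way $\Triv(\widehat T,\Bh)\simeq T$.

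If $\alpha$ is exceptional, then $\Triv(\widehat T,\Bh)$ is empty by Proposition \ref{prop:fail}, whereas $T$ is not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
The multiplicities at $p_k$ are $\lfloor r/r_k\rfloor$ and $\lceil r/r_k\rceil$. If $n>1$, these must be equal for all $k$. Then $2N-2=r^2\deg K_{\mc X}>0$, so the type is not exceptional.

For $a\in\bigoplus_{j\ge2}H^0(K^j_{\mc X})$, let $\phi_a$ be the companion Higgs field with characteristic polynomial $a$. The non-zero proper $\phi_0$-invariant subbundles are the twists of $\bigoplus_{i=j}^{r-1}K_{\mc X}^{-i}$ with $0<j<r$. So $\phi_0$ is stable, since $\deg K_{\mc X}>0$. Stability is open and $s\phi_a$ is conjugate to $\phi_{s\cdot a}$, so every $\phi_a$ is stable. Now apply Theorem \ref{thm:A}.
\end{proof}

\subsection{The case of Deligne--Mumford curves}\label{sub:DM}

A Deligne--Mumford curve $\mc Z$ is an $H$-gerbe over a stacky curve $\widehat{\mc Z}$ \cite[Proposition 4.6]{BN}. We use the decomposition of sheaves on a gerbe into isotypic parts; compare \cite{TT}.

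The isomorphism classes of irreducible representations of $H$ form a locally constant sheaf on $\widehat{\mc Z}$. It is represented by a finite \'etale cover $\mc Y\to\widehat{\mc Z}$, which is a disjoint union of stacky curves. Locally on $\mc Y$ there is a vector bundle $\mc I$ on $\mc Z\times_{\widehat{\mc Z}}\mc Y$ whose fibre at each point is the representation labelled by that point. By Schur's lemma, the local choices of $\mc I$ form a $\Gm$-gerbe on $\mc Y$. Since $H^2(-,\Gm)$ vanishes for stacky curves \cite{Po}, a global $\mc I$ exists. The functor
\[
\Theta(\mc F)=\mathrm{pr}_{1*}(\mc I\otimes\mathrm{pr}_2^*\mc F)
\]
is an equivalence from coherent sheaves on $\mc Y$ to coherent sheaves on $\mc Z$, also in families. Indeed, \'etale locally on $\widehat{\mc Z}$ this is the isotypic decomposition.

The equivalence is linear over $\widehat{\mc Z}$, and both canonical bundles are pulled back from $\widehat{\mc Z}$. So it identifies Higgs fields. It also preserves the direct images on $Z$ of the sheaves of homomorphisms. Hence it identifies generating sheaves and the stability conditions that they define. A stable Higgs bundle is indecomposable, so it comes from a single component $\mc X$ of $\mc Y$, which is determined by the K-class. This defines the curve $\mc X$, the map $q:X\to Z$ and the class $\xi$ of the introduction. The rank of $\mc I$ over $\mc X$ is $\delta$, and $\tilde r=\delta\rho$.

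\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mc E_1,\mc E_2$ be bundles of class $\xi$ on $\mc X$, with direct images $E_1,E_2$ on $X$. The quotient of their determinants is the pullback of $\Lambda=\det E_1\otimes(\det E_2)^{-1}$. So the quotient of the determinants of $\Theta(\mc E_1)$ and $\Theta(\mc E_2)$ is the norm along $\mathrm{pr}_1$ of the pullback of $\Lambda^\delta$. Represent $\Lambda$ by a divisor lying over the non-stacky locus of $\widehat{\mc Z}$. We see that this norm is the pullback to $\mc Z$ of
\[
(\Nm_q\Lambda)^\delta=\big(\det q_*E_1\otimes(\det q_*E_2)^{-1}\big)^\delta.
\]
Pullback $\Pic(Z)\to\Pic(\mc Z)$ is injective. Hence fixing $\det\Theta(\mc E)$ amounts to fixing $\det q_*E$ modulo $J_Z[\delta]$. The trace of $\Theta(\phi)$ is $\delta\Tr_q\tr\phi$.

It follows that $M_{\SL_{\tilde r}}$ is the disjoint union of $\delta^{2g_Z}$ spaces $M_{\SL}$ for the map $q$, one for each $L$ in a coset of $J_Z[\delta]$. The group $J_Z[\tilde r]$ permutes them through the surjection $\gamma\mapsto\gamma^\rho$ onto $J_Z[\delta]$, whose kernel is $\Gamma$. Therefore $M_{\PGL_{\tilde r}}=M_{\PGL}$.

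Over a non-stacky point $c$ of $\widehat{\mc Z}$, the fibre of $\Theta(\mc E)$ is $(q_*E)_c^{\oplus\delta}$. So the lifting gerbes are induced from those of Subsection \ref{sub:SL} by the inclusion $\mu_\rho\subset\mu_{\tilde r}$, and they define the same B-fields.

The second paragraph of the theorem is now Proposition \ref{prop:dual} at $t=0$. If the type is not exceptional and $\Delta=0$, the duality follows as in the proof of Theorem \ref{thm:A}. If it is not exceptional and $\Delta\ne0$, then $\Triv(\widehat T,\Bh)$ is disconnected, whereas the fibres of $M^\circ$ are connected. If it is exceptional, then $\Triv(\widehat T,\Bh)$ is empty by Proposition \ref{prop:fail}.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\mc X=\PP^1_{2,3,7}$ and $r=17$ in Corollary \ref{cor:reg}. The degree of $\pi_*K^j_{\mc X}$ is $j-\lceil j/2\rceil-\lceil j/3\rceil-\lceil j/7\rceil$. For $2\le j\le17$ it is $0$ if $j=6,12,14$, and $-1$ otherwise. So the spectral curves are
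\[
\lambda^3(\lambda^{14}+a_6\lambda^8+a_{12}\lambda^2+a_{14})=0.
\]
None of them is reduced. Nevertheless the moduli spaces, which have dimension six, are SYZ mirror partners.
\end{example}

\begin{example}\label{ex:small}
Let $\mc X=\PP^1_{2,2,2,2,2,2}$ and $r=4$, with multiplicities $(3,1)$ at each point. The bundle $\mc O^{\oplus4}$ with six general lines and zero Higgs field is stable for small equal weights. Here $N=3$, so Theorem \ref{thm:A} gives SYZ duality over a three-dimensional base. The parabolic Hitchin base defined in \cite{SWW} is $\bigoplus_{j=2}^4H^0(\PP^1,\mc O(6-2j))$, which has dimension four.
\end{example}

\begin{example}\label{ex:exc}
Consider the hyperbolic curve $\mc X=\PP^1_{4,2,2,2}$. Let $f:C\to\PP^1$ be the double cover branched at the four points, and let $V$ be a stable bundle on $C$ of rank two and odd degree. Give $E=f_*V$ the flags defined by vanishing at the ramification points, with multiplicities $(2,0,2,0)$, $(2,2)$, $(2,2)$ and $(2,2)$. Multiplication by a non-zero holomorphic one-form on $C$ is a Higgs field. Its non-zero proper invariant subbundles are the $f_*V'$, for line subbundles $V'\subset V$. These have half the multiplicities of $E$, so $E$ is stable for every weight. Here $N=1$ and $n=2$. The duality fails because the B-field has order two on each regular fibre.
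\end{example}

\begin{example}
Both invariants in Theorem \ref{thm:B} can be non-trivial. Let $g_Z\ge2$. On $Z\times BS_3$, the two-dimensional representation gives $\delta=2$ and $\Delta=0$. Then $M_{\SL_{\tilde r}}$ has $4^{g_Z}$ components, each of which is a mirror partner of $M_{\PGL_{\tilde r}}$.

Next let $X\to Z$ be a connected \'etale double cover, and let $S_3$ act on $X$ through its sign. On $[X/S_3]$ the monodromy exchanges the two non-trivial characters of $H=\mathbb Z/3$. For this orbit $\Delta=\mathbb Z/2$, and no component of $M_{\SL_{\tilde r}}$ is a mirror partner of $M_{\PGL_{\tilde r}}$.
\end{example}

\end{document}
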